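\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\nonlazy}[1]{(M')^{+}_{#1}}

\title{A Short Proof of the Fine Grained Random Walk Theorem,\\ with Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random walks on a high dimensional expander contract structured functions faster than the spectral gap alone predicts. For one-sided expanders this is the Fine Grained High Order Random Walk Theorem of Gotlib and Kaufman. Their proof bootstraps through the links of the complex, where the levels of a function are no longer orthogonal. In this paper we give a short, self-contained proof in which the levels are never localized. We run the induction of Alev and Lau, and replace the fact that $T^*T$ and $TT^*$ have the same nonzero eigenvalues by an elementary lemma that also keeps track of a chain of subspaces.

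The shorter proof gives a stronger theorem. The factor $\frac{1}{k-i+1}$ that Gotlib and Kaufman obtain for level $i$ in dimension $k$ becomes $\frac{i+1}{k+1}$. This is the coefficient recently conjectured by Hopkins, and with it the bound is an equality on the complete complex.
\end{abstract}

\section{Introduction}

Many applications of high dimensional expanders rest on one local to global principle: if the links of a complex are expander graphs, then the random walks on its faces mix quickly. The principle was developed in~\cite{KM17,DK17,KO18,AL20} as a bound on the worst function. Gotlib and Kaufman~\cite{GK23} refined it by splitting a function into orthogonal levels and giving each level its own rate. Their theorem needs only one-sided expansion, so it applies where the approximate eigendecompositions of~\cite{DDFH18,KO18} are unavailable. We revisit this theorem and make two contributions.

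\paragraph{A proof without bootstrapping} We show that the fine grained theorem follows from the same induction as the worst case theorem of Alev and Lau~\cite{AL20}. The additional idea is a lemma of linear algebra, Lemma~\ref{lem:exchange}, whose proof takes a few lines.

\paragraph{The sharp rate at every level} The induction yields better constants than bootstrapping does. At the middle levels the gain is a factor of about $k/4$, and the new constants are attained.

\medskip
To state the results we need some definitions, which agree with those of~\cite{GK23}.

\begin{definition}[Weighted complex]
A simplicial complex $X$ is a finite family of sets, called faces, that is closed under taking subsets. The faces of size $j+1$ have dimension $j$ and form the set $X(j)$. We assume that all maximal faces have dimension $\dim X$ and carry positive weights that sum to $1$. Draw a maximal face by weight, list its vertices in a uniformly random order $v_0,v_1,\dots$, and put $\sigma_j=\{v_0,\dots,v_j\}$, so that $\sigma_{-1}=\emptyset$. The weight of $\tau\in X(j)$ is $w(\tau)=\Pr[\sigma_j=\tau]$.
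\end{definition}

\begin{definition}[Links and their expansion]
The link of $\tau\in X(j)$ is the complex $X_\tau=\{\sigma\setminus\tau : \tau\subseteq\sigma\in X\}$, with the weights obtained by conditioning on $\sigma_j=\tau$. For $j\le\dim X-2$, under this conditioning $(v_{j+1},v_{j+2})$ is one step of the stationary non-lazy walk on the vertices of $X_\tau$. We write $\lambda_2(X_\tau)$ for the second largest eigenvalue of that walk.
\end{definition}

Throughout the paper we fix $X$ and numbers $\gamma_j\le 1$, for $-1\le j\le \dim X-2$, such that
\[
\lambda_2(X_\tau)\le\gamma_j\qquad\text{for every }\tau\in X(j).
\]
The $\gamma_j$ may be negative, and nothing is assumed about the smallest eigenvalues.

\begin{definition}[Cochains]
$C^k$ is the space of functions $F:X(k)\to\R$, with inner product $\ip{F,G}=\E[F(\sigma_k)G(\sigma_k)]$. The localization of $F$ to a face $\tau$ is the cochain $F_\tau(\rho)=F(\tau\cup\rho)$ on $X_\tau$.
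\end{definition}

\begin{definition}[Non-lazy up-down walk]
Let $0\le k<\dim X$. From $\sigma\in X(k)$, the walk $\nonlazy{k}$ adds a vertex of $X_\sigma$ drawn by weight and deletes a uniformly random vertex of $\sigma$. We identify the walk with its averaging operator on $C^k$.
\end{definition}

\subsection{Main Results}

The structure of a cochain is measured by its means in the links.

\begin{definition}[Level cochains]
A cochain $F\in C^k$ is an $i$-level cochain if $F_\tau$ has mean zero for every $\tau\in X(i-1)$. It is a proper $i$-level cochain if it is also orthogonal to all $(i+1)$-level cochains.
\end{definition}

Every $F\in C^k$ of mean zero is uniquely a sum $F_0+\dots+F_k$ of proper level cochains (see Section~\ref{sec:levels}). The main theorem of Gotlib and Kaufman is the following.

\begin{theorem}[Gotlib and Kaufman {\cite[Theorem 7.9]{GK23}}, restated]\label{thm:GK}
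Let $0\le k<\dim X$ and let $F=\sum_{i=0}^kF_i\in C^k$, where $F_i$ is a proper $i$-level cochain. Then
\[
\ip{\nonlazy{k}F,F}\le\sum_{i=0}^k\Bigl(1-\frac{1}{k-i+1}\prod_{j=i-1}^{k-1}(1-\gamma_j)\Bigr)\norm{F_i}^2 .
\]
\end{theorem}

We prove it in a stronger form.

\begin{theorem}[Sharp fine grained theorem; for the operator form see Theorem~\ref{thm:operator}]\label{thm:main}
Under the same assumptions,
\[
\ip{\nonlazy{k}F,F}\le\sum_{i=0}^k\Bigl(1-\frac{i+1}{k+1}\prod_{j=i-1}^{k-1}(1-\gamma_j)\Bigr)\norm{F_i}^2 .
\]
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:GK} term by term, since $(i+1)(k-i+1)=k+1+i(k-i)\ge k+1$. The informal statement in the introduction of~\cite{GK23} allows orthogonal decompositions that are not proper, and Corollary~\ref{cor:improper} covers these as well.

\paragraph{Where the constants improve} The two factors agree at $i=0$ and $i=k$, and the new one is strictly larger in between. Hopkins~\cite[Section 1.4]{Hop26} observed that the Gotlib--Kaufman factor falls short of what is known on very strong expanders. For the down-up walk he conjectured the dependence $1-\frac ik\prod_{j=i-1}^{k-2}(1-\gamma_j)$, where faces are indexed by size rather than by dimension. After this shift of indices, it is exactly the coefficient given by~\eqref{eq:down} below. His discussion also concerns functions whose means in links are only approximately balanced, and we do not study the error terms that arise there.

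\paragraph{Comparison with other known proofs} The proof in~\cite{GK23} localizes $F_0,\dots,F_k$ to the links of vertices and recurses. The localized pieces need not be proper or orthogonal, so the recursion runs on a more general bootstrapping statement with mixed terms. It is closed by a separate ``advantage'' estimate, which comes from an analysis of multi-step walks. The only other proof we know of is Hopkins's version for the down-up walk~\cite[Appendix B]{Hop26}, which follows the same strategy. Our proof has no recursion into links, no mixed terms and no advantage estimate. It bypasses the abstract bootstrapping theorem, so we do not reprove that tool or its application to trickling down. The recent treatments of local to global arguments in~\cite{CL26,Hay26} are aimed at the spectral gap.

Our argument is closest to that of Alev and Lau~\cite{AL20}, which builds on~\cite{KO18} and on the case $\gamma_j=0$ in~\cite{ALOV19}. Lemma~\ref{lem:garland} and the shape of the induction are taken from these works. The same induction is used in~\cite{ALOV19,AL20} to count large eigenvalues, but a count does not say how the walk acts on the levels of a given cochain. Lemma~\ref{lem:exchange} supplies that information. Its proof uses summation by parts over nested projections, a device familiar from systems theory, where it shows that a causal contraction stays contractive under decreasing weights.

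\subsection{Proof Layout}

For self-adjoint operators, write $A\preceq B$ if $B-A$ is positive semidefinite. Let $M_k^+=d_k^*d_k$ and $M_k^-=d_{k-1}d_{k-1}^*$ be the up-down and down-up walks. We bound each of
\[
M_0^-,\quad M_0^+,\quad M_1^-,\quad M_1^+,\quad\dots
\]
in turn by an operator that is a scalar on every proper level. Two steps alternate.

\paragraph{The comparison} To pass from $M_k^-$ to $M_k^+$ we use $I-M_k^+\succeq c_k(I-M_k^-)$ for a number $c_k\ge0$. This inequality is the definition of $\gamma_{k-1}$, averaged over the links, and it is the only way in which expansion enters.

\paragraph{The exchange} To pass from $M_k^+=d_k^*d_k$ to $M_{k+1}^-=d_kd_k^*$ we note that $d_k$ maps the span of the proper levels up to $i$ onto the corresponding span one dimension higher. In other words, $d_k$ is block triangular. For such an operator $T$, a bound on $T^*T$ by decreasing scalars is also a bound on $TT^*$.

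\section{The Signless Differential and Level Cochains}\label{sec:levels}

This section recalls the standard averaging operators~\cite{KO18} and describes the levels in terms of them, as in~\cite{GK23}.

\begin{definition}[Signless differential]
For $-1\le k<\dim X$ define $d_k:C^k\to C^{k+1}$ and $d_k^*:C^{k+1}\to C^k$ by
\[
d_kF(\sigma)=\frac1{k+2}\sum_{v\in\sigma}F(\sigma\setminus\{v\}),\qquad
d_k^*G(\tau)=\E[G(\sigma_{k+1})\mid\sigma_k=\tau].
\]
\end{definition}

They are adjoint because $\ip{d_kF,G}$ and $\ip{F,d_k^*G}$ both equal $\E[F(\sigma_k)G(\sigma_{k+1})]$. For $-1\le i\le k$ put $V_i^k=d_{k-1}\cdots d_i\,C^i$, and put $V_{-2}^k=0$. Then $V_{-1}^k$ consists of the constants, and
\begin{equation}\label{eq:chain}
0=V_{-2}^k\subseteq V_{-1}^k\subseteq\dots\subseteq V_k^k=C^k,\qquad d_kV_i^k=V_i^{k+1}.
\end{equation}
Let $\Pi_i^k$ be the orthogonal projection onto $V_i^k\cap(V_{i-1}^k)^\perp$. These spaces are mutually orthogonal and $\sum_{i=-1}^k\Pi_i^k=I$. For a set of vertices $\tau$, let $\chi_\tau\in C^k$ be the indicator of the $k$-faces that contain $\tau$.

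\begin{lemma}\label{lem:levels}
The space $V_i^k$ is spanned by the $\chi_\tau$ with $\tau\in X(i)$. For $0\le i\le k$, the $i$-level cochains form the space $(V_{i-1}^k)^\perp$, and the proper ones form the image of $\Pi_i^k$.
\end{lemma}
\begin{proof}
The value $d_{k-1}\cdots d_iG(\sigma)$ is the average of $G$ over the $i$-faces of $\sigma$. So the indicator of a single face $\tau$ is mapped to a positive multiple of $\chi_\tau$, which gives the first claim. The others follow because $\ip{F,\chi_\tau}$ is a positive multiple of the mean of $F_\tau$.
\end{proof}

\section{Comparing the Up-Down and Down-Up Operators}\label{sec:compare}

The next inequality is due to Alev and Lau~\cite{AL20} and is an instance of Garland's method~\cite{Gar73}. We include its proof.

\begin{lemma}[The comparison]\label{lem:garland}
For $0\le k<\dim X$ we have $I-\nonlazy{k}\succeq(1-\gamma_{k-1})(I-M_k^-)$.
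\end{lemma}
\begin{proof}
Let $F\in C^k$ and condition on $\sigma_{k-1}=\tau$. Then $F_\tau$ is a function on the vertices of $X_\tau$ with mean $d_{k-1}^*F(\tau)$. Since $\lambda_2(X_\tau)\le\gamma_{k-1}$, the conditional expectations satisfy
\[
\E[F_\tau(v_k)^2]-\E[F_\tau(v_k)F_\tau(v_{k+1})]\ge(1-\gamma_{k-1})\Bigl(\E[F_\tau(v_k)^2]-\bigl(d_{k-1}^*F(\tau)\bigr)^2\Bigr).
\]
The move from $\sigma_k$ to $\sigma_{k-1}\cup\{v_{k+1}\}$ is a step of $\nonlazy{k}$. Averaging over $\tau$ therefore gives
\[
\norm{F}^2-\ip{\nonlazy{k}F,F}\ge(1-\gamma_{k-1})\bigl(\norm{F}^2-\norm{d_{k-1}^*F}^2\bigr).\qedhere
\]
\end{proof}

The walk $M_k^+$ deletes the vertex it has just added with probability $\frac1{k+2}$, and otherwise takes a step of $\nonlazy{k}$. Hence $I-M_k^+=\frac{k+1}{k+2}\bigl(I-\nonlazy{k}\bigr)$, and the lemma reads
\begin{equation}\label{eq:compare}
I-M_k^+\succeq c_k(I-M_k^-),\qquad\text{where }c_k=\frac{k+1}{k+2}(1-\gamma_{k-1})\ge0.
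\end{equation}
We also set $c_{-1}=0$. The induction will need $c_j\le1$, which is clear when $\gamma_{j-1}\ge0$. The following lemma serves only to cover negative values.

\begin{lemma}\label{lem:sign}
If $0\le j\le i\le k<\dim X$ and $\Pi_i^k\ne0$, then $c_j\le1$.
\end{lemma}
\begin{proof}
Suppose $c_j>1$. If $d_{j-1}^*F=0$ then~\eqref{eq:compare} gives $\norm{F}^2\ge c_j\norm{F}^2$, so $F=0$. Thus $d_{j-1}$ is onto and $V_{j-1}^k=V_j^k$. Since $\chi_{\{v\}}\chi_\tau=\chi_{\tau\cup\{v\}}$, each $V_l^k$ with $0\le l\le k$ is the span of the products $\chi_{\{v\}}G$, where $v$ is a vertex and $G\in V_{l-1}^k$. The chain is therefore constant from $V_{j-1}^k$ onwards, and $\Pi_i^k=0$.
\end{proof}

\section{Exchanging the Up Step and the Down Step}\label{sec:exchange}

We come to the step that replaces bootstrapping. It makes no reference to the complex.

\begin{lemma}[The exchange]\label{lem:exchange}
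Let $T:H\to H'$ be a linear map between finite dimensional inner product spaces, and let $0=V_0\subseteq V_1\subseteq\dots\subseteq V_m=H$ be subspaces. Let $P_i$ and $P_i'$ be the orthogonal projections onto $V_i$ and $TV_i$, and put $\Pi_i=P_i-P_{i-1}$ and $\Pi_i'=P_i'-P_{i-1}'$. Let $\lambda_1,\dots,\lambda_m$ be real numbers that are non-increasing along the indices with $\Pi_i\ne0$. Then
\[
T^*T\preceq\sum_{i=1}^m\lambda_i\Pi_i\qquad\Longrightarrow\qquad TT^*\preceq\sum_{i=1}^m\lambda_i\Pi_i'.
\]
\end{lemma}
\begin{proof}
An index with $\Pi_i=0$ also has $\Pi_i'=0$, so we delete it. The remaining $\lambda_i$ are nonnegative because $T^*T\succeq0$. By adding $\varepsilon$ to each and letting $\varepsilon\downarrow0$ at the end, we may assume that they are positive. With $\lambda_{m+1}=0$ and $a_i=\lambda_i-\lambda_{i+1}\ge0$, put
\[
\Lambda=\sum_i\lambda_i\Pi_i=\sum_ia_iP_i,\qquad S=T\Lambda^{-1/2}.
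\]
The hypothesis says that $\norm{S}\le1$. As $\Lambda^{-1/2}=\sum_i\lambda_i^{-1/2}\Pi_i$ preserves each $V_i$, the operator $SP_i$ is a contraction with image in $TV_i$. Hence $SP_iS^*=P_i'(SP_i)(SP_i)^*P_i'\preceq P_i'$, and
\[
TT^*=S\Lambda S^*=\sum_ia_i\,SP_iS^*\preceq\sum_ia_iP_i'=\sum_i\lambda_i\Pi_i'.\qedhere
\]
\end{proof}

\section{Fine Grained Bounds on the Random Walk Operators}\label{sec:main}

It remains to alternate the comparison and the exchange.

\begin{theorem}[Sharp fine grained theorem, operator form]\label{thm:operator}
We have
\begin{align}
I-M_k^-&\succeq\sum_{i=0}^k\Bigl(\frac{i+1}{k+1}\prod_{j=i-1}^{k-2}(1-\gamma_j)\Bigr)\Pi_i^k&&\text{for }0\le k\le\dim X,\label{eq:down}\\
I-\nonlazy{k}&\succeq\sum_{i=0}^k\Bigl(\frac{i+1}{k+1}\prod_{j=i-1}^{k-1}(1-\gamma_j)\Bigr)\Pi_i^k&&\text{for }0\le k<\dim X,\label{eq:up}
\end{align}
where an empty product equals $1$.
\end{theorem}
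\begin{proof}
By Lemma~\ref{lem:garland}, \eqref{eq:down} implies~\eqref{eq:up}. The factors $\frac{j+1}{j+2}$ in the $c_j$ telescope and $c_{-1}=0$, so~\eqref{eq:down} is the statement
\begin{equation}\label{eq:induction}
I-M_k^-\succeq\sum_{i=-1}^kc_i\cdots c_{k-1}\,\Pi_i^k .
\end{equation}
We prove it by induction on $k$. For $k=0$ it is an equality, since $M_0^-$ is the projection onto the constants.

Assume~\eqref{eq:induction} for some $k<\dim X$. Multiplying by $c_k$ and using~\eqref{eq:compare} gives
\[
d_k^*d_k=M_k^+\preceq\sum_{i=-1}^k\lambda_i\Pi_i^k,\qquad\text{where }\lambda_i=1-c_i\cdots c_k .
\]
If $\Pi_i^k\ne0$ then $c_{-1},\dots,c_i\in[0,1]$ by Lemma~\ref{lem:sign}, so $\lambda_{-1}\ge\dots\ge\lambda_i$. We may thus apply Lemma~\ref{lem:exchange} to $T=d_k$ and the chain~\eqref{eq:chain}, and obtain
\[
M_{k+1}^-=d_kd_k^*\preceq\sum_{i=-1}^k\lambda_i\Pi_i^{k+1}.
\]
Subtracting this from $I=\sum_{i=-1}^{k+1}\Pi_i^{k+1}$ gives~\eqref{eq:induction} for $k+1$.
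\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:GK}]
By Lemma~\ref{lem:levels}, $F_i=\Pi_i^kF$. Evaluating the quadratic forms in~\eqref{eq:up} at $F$ gives Theorem~\ref{thm:main}, and $\frac{i+1}{k+1}\ge\frac1{k-i+1}$ gives Theorem~\ref{thm:GK}.
\end{proof}

This completes the proof. We close with two complements.

\subsection{Decompositions That Are Not Proper}

\begin{corollary}\label{cor:improper}
Theorems~\ref{thm:main} and~\ref{thm:GK} hold whenever $F_0,\dots,F_k$ are pairwise orthogonal and each $F_i$ is an $i$-level cochain.
\end{corollary}
\begin{proof}
Let $\mu_i$ be the coefficient of $\Pi_i^k$ in~\eqref{eq:up} and let $\mu_{-1}=0$, so that $\mu_{l-1}=c_{l-1}\mu_l$. Let $Q_l=\sum_{i\ge l}\Pi_i^k$ be the projection onto the $l$-level cochains. The cochain $G_l=\sum_{i\ge l}F_i$ is an $l$-level cochain, so $\ip{Q_lF,G_l}=\ip{F,G_l}=\norm{G_l}^2$ and hence $\norm{Q_lF}\ge\norm{G_l}$. If $Q_l=0$ both norms vanish, and otherwise $\mu_l\ge\mu_{l-1}$ by Lemma~\ref{lem:sign}. Summing~\eqref{eq:up} by parts, we get
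\[
\norm{F}^2-\ip{\nonlazy{k}F,F}\ge\sum_{l=0}^k(\mu_l-\mu_{l-1})\norm{Q_lF}^2\ge\sum_{l=0}^k(\mu_l-\mu_{l-1})\norm{G_l}^2=\sum_{i=0}^k\mu_i\norm{F_i}^2.\qedhere
\]
\end{proof}

\subsection{An Example of Equality}

Let $X$ be a complete complex on $n$ vertices with uniform weights. The link of a $j$-face has a complete graph as its underlying graph, with the single nontrivial eigenvalue $\gamma_j=-\frac1{n-j-2}$. So Lemma~\ref{lem:garland} holds with equality.

Lemma~\ref{lem:exchange} preserves equality. Indeed, if $T^*T=\sum_i\lambda_i\Pi_i$, then $T$ maps the images of the $\Pi_i$ to mutually orthogonal spaces, which must be the images of the $\Pi_i'$. The operator $TT^*$ acts on the $i$th of these as $\lambda_i$ and vanishes on $(TH)^\perp$.

It follows that~\eqref{eq:down} and~\eqref{eq:up} are equalities, and we recover the classical eigenvalues $1-\frac{(i+1)(n-i)}{(k+1)(n-k-1)}$ of the walk on the Johnson graph.

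When $n\ge2k+2$, every level $0\le i\le k$ occurs. For distinct vertices $x_0,y_0,\dots,x_i,y_i$, the cochain $\prod_{s=0}^i(\chi_{\{x_s\}}-\chi_{\{y_s\}})$ is a nonzero element of $V_i^k$. It is orthogonal to every $\chi_\tau$ with $|\tau|=i$, because $\tau$ misses some pair $\{x_s,y_s\}$ and swapping that pair reverses the sign of the cochain. Hence the factor $\frac{i+1}{k+1}$ in Theorem~\ref{thm:main} cannot be increased for any $i$ and $k$.

\end{document}
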